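\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fh}{\mathfrak{h}_{\mathbb{R}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{K\"ahler--Ricci solitons on reductive quotients of affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W=\bigoplus V_i^{\oplus m_i}$ be a representation of a connected reductive group with no nonconstant invariants, where the $V_i$ are irreducible, and let $M$ be its anticanonical GIT quotient. We prove that $M$ is a klt Fano variety admitting a K\"ahler--Ricci soliton as soon as every $m_i$ is at least $16\sum_j(\dim V_j)^3$. The soliton is K\"ahler--Einstein exactly when an explicit barycenter condition holds. This extends the theorem of Wang and Zhu from tori to arbitrary connected reductive groups, in the range of large multiplicities. It applies to moduli of representations of acyclic quivers with many parallel arrows.
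\end{abstract}

\tableofcontents

\bigskip

A toric Fano variety is a quotient of a vector space by a torus, and it always carries a K\"ahler--Ricci soliton. This paper asks what remains true when the torus is replaced by a non-abelian group. There are two parts. In the first we prove an inequality for the invariant divisors over such a quotient. In the second we deduce the existence of solitons and of K\"ahler--Einstein metrics. We treat every connected reductive group and every list of irreducible representations, but only for multiplicities above an explicit bound. Smaller multiplicities are not settled here.

\part{Invariant Divisors over GIT Quotients}

We work over $\C$.

\section{Introduction: main results}

\subsection{Anticanonical quotients}

Many Fano varieties are GIT quotients of representations. Besides toric varieties and Grassmannians, they include the moduli spaces of representations of acyclic quivers with their canonical stability (see \cite{King,FRS}). Such a quotient inherits an action of the centralizer of the group. In general this action is far from spherical, so there is no combinatorial list of the invariant valuations. Our aim is to estimate all of them without classifying them.

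\begin{defn}
Let $V_1,\dots,V_s$ be vector spaces of dimensions $N_1,\dots,N_s$. Let $H\subset\prod\GL(V_i)$ be a closed connected reductive subgroup which acts irreducibly on each $V_i$. Put
\[
W=\bigoplus_i\Hom(\C^{m_i},V_i),\qquad \chi=\det W\colon H\to\C^*,
\]
and assume that $\C[W]^H=\C$. The \emph{anticanonical quotient} of $W$ is
\[
M=\operatorname{Proj}\bigoplus_{k\ge0}R_k,\qquad
R_k=\{f\in\C[W]\mid f(hq)=\chi(h)^kf(q)\text{ for }h\in H\}.
\]
We call $W$ \emph{thick} if $m:=\min_i m_i\ge16\sum_iN_i^3$.
\end{defn}

The $V_i$ need not be pairwise non-isomorphic. The group $G=\prod\GL_{m_i}$ acts on $M$. Its center $T$ decomposes $R_k$ into pieces $R_{k,d}$ of multidegree $d=(d_1,\dots,d_s)$.

The moment polytope of a toric variety is replaced by the following convex set. Fix a maximal compact subgroup $K\subset H$ and $K$-invariant Hermitian products on the $V_i$. Let $\fp$ be the space of tuples $P=(P_i)$ of Hermitian operators on the $V_i$, with inner product $\la P,P'\ra=\sum\tr(P_iP_i')$. It contains $\fh=\sqrt{-1}\operatorname{Lie}K$ and the point $P^\circ=(m_i\operatorname{id}_{V_i})_i$. Put
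\[
\Sigma=\{P\in\fp\mid P_i>0\text{ for all }i,\ \ P-P^\circ\perp\fh\}.
\]
This set is bounded (Section \ref{ss-measure}). For $b\in\R^s$, let $\nu_b$ be the probability measure on $\Sigma$ whose density with respect to Lebesgue measure is proportional to
\[
e^{\sum b_i\tr P_i}\prod_i(\det P_i)^{m_i-N_i}.
\]
We call $b$ \emph{balanced} if the barycenter of $\nu_b$ is $P^\circ$. A balanced $b$ always exists (Lemma \ref{l-balanced}).

\begin{defn}
Let $v$ be a filtration of the spaces $R_{k,d}$. Choose bases compatible with $v$, and let $f_j$, of multidegree $d(j)$, be the resulting basis of $R_k$. We set
\[
S_b(v)=\limsup_{k}\frac{\sum_je^{b\cdot d(j)/k}\,v(f_j)}{k\sum_je^{b\cdot d(j)/k}},
\]
where $k$ runs over sufficiently divisible integers. Suppose that $W$ is thick, so that $R_k=H^0(M,-kK_M)$ by Lemma \ref{l-fano}. For a $G$-invariant prime divisor $E$ over $M$, with log discrepancy $A_M(E)$, we set
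\[
\beta_b(E)=A_M(E)-S_b(\ord_E).
\]
We let $\osc_T(E)$ be the infimum, over $a\in\R^s$, of the diameter of the set
\[
\{(\ord_E(f)-a\cdot d)/k\mid k\ge 1,\ 0\ne f\in R_{k,d}\}\subset\R .
\]
\end{defn}

Thus $\beta_b$ is the weighted form, introduced in \cite{HL}, of the invariant of Fujita \cite{Fuj} and Li \cite{Li17}. The number $\osc_T(E)$ measures how far $E$ is from being induced by the torus $T$. The main result of this part is the following.

\begin{thm}\label{t-main}
Assume that $W$ is thick and $b$ is balanced. Then $M$ is a klt Fano variety, and there is a constant $\gamma>0$ such that
\[
\beta_b(E)\ge\gamma\cdot\osc_T(E)
\]
for every $G$-invariant prime divisor $E$ over $M$.
\end{thm}

\subsection{Outline of the proof}

We compare $E$ with a monomial valuation on $W$. The comparison loses an amount which does not depend on the multiplicities. On the other hand, the semi-invariance of the elements of $R_k$ yields a gain of order $\sqrt m$.

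Let $\xi\in\fp$, and let $\xi_{i1}\ge\dots\ge\xi_{iN_i}$ be the eigenvalues of $\xi_i$. Write the $i$-th component of a point of $W$ as a matrix, using an eigenbasis of $\xi_i$, and give the entries in its $j$-th row the weight $\xi_{ij}$. For $f\in\C[W]$, let $v_\xi(f)$ be the least weight of a monomial of $f$. Let $\xi^0$ be the tuple of the traceless parts of the $\xi_i$. Finally put
\[
\rho(\xi)=\sum_i\sum_{j<l}(\xi_{ij}-\xi_{il})=\sum_{i,j}(N_i+1-2j)\xi_{ij},
\qquad
\varrho=\Big(\sum_i\frac{N_i^3-N_i}{3}\Big)^{1/2}.
\]
By the Cauchy--Schwarz inequality, $\rho(\xi)\le\varrho\|\xi\|$.

\vspace{4mm}
\noindent{\bf Step 1.}
We lift the generic point of $M$ to $W$ and take the elementary divisors $\xi$ of the lift along $E$. The lift is only determined up to $H$. For a careless choice, $\xi^0$ can lie in $\fh$, and then there is no gain. We choose the lift by semistable reduction in an auxiliary representation, in which the extreme eigenvalues of $\xi$ are $\pm\rho(\xi)$. The moment map then supplies a vector $D$ which keeps $\xi^0$ away from $\fh$.

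\begin{thm}\label{t-step1}
Assume that $W$ is thick, and let $E$ be a $G$-invariant prime divisor over $M$. There are $c\in\R$ and $\xi,D\in\fp$ with the following properties.
\begin{enumerate}
\item For $0\ne f\in R_{k,d}$ we have $\sum_id_i\xi_{iN_i}\le\ord_E(f)+kc\le v_\xi(f)$.
\item $A_M(E)+c\ge\la\xi,P^\circ\ra-\rho(\xi)$.
\item Each $D_i$ is traceless, $D\perp\fh$, $\|D\|\le\varrho$ and $\la\xi,D\ra=-\rho(\xi)$.
\end{enumerate}
\end{thm}

\vspace{4mm}
\noindent{\bf Step 2.}
An element of $R_k$ has the same order for all the $K$-conjugates of $\xi$. Using these conjugates simultaneously in a Gaussian integral, we bound the expected order.

\begin{thm}\label{t-step2}
Assume that $W$ is thick and $b$ is balanced. For every $\xi\in\fp$,
\[
S_b(v_\xi)\le\la\xi,P^\circ\ra-\frac12\int_\Sigma|\la\xi^0,P\ra|\,d\nu_b(P).
\]
\end{thm}

\vspace{4mm}
\noindent{\bf Step 3.}
It remains to show that $\nu_b$ is spread out in the direction $D$. We do this by bounding its Fisher information, as in the Cram\'er--Rao inequality.

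\begin{thm}\label{t-step3}
Assume that $W$ is thick and $b$ is balanced. Let $0\ne D\in\fp$ be orthogonal to $\fh$, with each $D_i$ traceless. For every $\xi\in\fp$,
\[
\int_\Sigma|\la\xi^0,P\ra|\,d\nu_b(P)\ge\frac{\sqrt m}{3}\cdot\frac{|\la\xi,D\ra|}{\|D\|}.
\]
\end{thm}

Section \ref{s-prelim} contains the basic properties of $M$ and $\nu_b$. The three steps occupy Sections \ref{s-step1}, \ref{s-step2} and \ref{s-step3}, and they are combined in Section \ref{s-proof}.

\section{The quotient and its limit measure}\label{s-prelim}

\subsection{Notation and conventions}

For the rest of Part I, $W$ is thick. Put $e=\dim H$ and $\ell_i=m_i-N_i$. Since $e\le\sum N_j^2$, we have
\begin{equation}\label{e-ell}
\ell_i\ge15\sum_jN_j^3\ge e+2 .
\end{equation}

A divisorial valuation is a positive multiple $v=a\ord_E$ of the order along a prime divisor on a smooth model. If $\Omega$ is a nonzero rational $k$-canonical form, we put $A_\Omega(v)=a(1+\frac1k\ord_E\Omega)$. We use three standard facts.
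\begin{itemize}
\item $A_{f\Omega}(v)=A_\Omega(v)+v(f)/k$ for a nonzero rational function $f$.
\item $A_\Omega(v)$ is unchanged when $v$ is extended, and $\Omega$ is pulled back, to a finite extension of the function field.
\item $A_\Omega(v)\ge0$ if $\Omega$ is a nonzero top form $d\log z_1\wedge\dots\wedge d\log z_n$.
\end{itemize}
We write $dq$ for a constant volume form on $W$, and $dh$ for a bi-invariant algebraic volume form on $H$.

\subsection{The quotient is Fano}

Let $W^\circ\subset W$ be the set of $q=(q_i)$ such that every $q_i$ is surjective.

\begin{lem}\label{l-fano}
The variety $M$ is klt Fano. The quotient map restricts to an $H$-torsor $W^\circ\to M^\circ$, where $M^\circ\subset M$ is open and its complement has codimension at least two. There is an isomorphism $f\mapsto\sigma_f$ from $R_k$ to $H^0(M,-kK_M)$ such that
\begin{equation}\label{e-forms}
(dq)^k/f=(dh)^k\wedge\sigma_f^{-1}
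\end{equation}
in every \'etale local trivialization of the torsor.
\end{lem}

\begin{proof}
Choose a maximal minor $\Delta_i$ of each $q_i$. Then $\prod\Delta_i^{m_i}\in R_1$. The affine open set where this product is nonzero is a trivial $\prod\GL(V_i)$-torsor, so it is an $H$-torsor over an open subset of $M$. These open sets cover $W^\circ$. The complement $M\setminus M^\circ$ is the image of a subset of $W\setminus W^\circ$. By \eqref{e-ell}, its dimension is at most $\dim W-\min(\ell_i+1)\le\dim M-2$.

Formula \eqref{e-forms} identifies sections of $-kK_{M^\circ}$ with $\chi^k$-semi-invariant functions on $W^\circ$, and these extend to $W$. Hence $R=\bigoplus R_k$ is the anticanonical ring of the normal projective variety $M$, and $-K_M$ is $\Q$-Cartier and ample.

The ring $R$ is the ring of invariants of $H$ on $W\oplus\chi^{-1}$, so it has rational singularities by Boutot's theorem \cite{Bou}. The anticanonical cone $\operatorname{Spec}R$ has trivial canonical class. It is therefore canonical, and $M$ is klt.
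\end{proof}

\subsection{The limit measure}\label{ss-measure}

There is no nontrivial relation $\prod(\det V_i)^{a_i}=1$ on $H$ with integers $a_i\ge0$, because $\prod\Delta_i^{a_i}$ would be a nonconstant invariant. By convex duality, some central one-parameter subgroup of $H$ acts on every $V_i$ with a positive weight $c_i$. Consequently
\begin{equation}\label{e-bounded}
\sum c_i\tr P_i=\sum c_im_iN_i\ \text{ on }\Sigma,
\qquad
\sum c_id_i=k\sum c_im_iN_i\ \text{ if }R_{k,d}\ne0 .
\end{equation}
In particular $\Sigma$ is bounded, and so are the ratios $d_i/k$.

\begin{lem}\label{l-balanced}
A vector $b$ is balanced if and only if $\int\tr P_i\,d\nu_b=m_iN_i$ for all $i$. Such a vector exists.
\end{lem}

\begin{proof}
The measure $\nu_b$ is $K$-invariant, so $\int P_i\,d\nu_b$ is a scalar by Schur's lemma. This gives the first assertion. Consider the convex function
\[
b\longmapsto\log\int e^{\sum b_i(\tr P_i-m_iN_i)}\,d\nu_0 .
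\]
It is invariant under translation by those $b$ for which the exponent vanishes on $\Sigma$. It is proper modulo this subspace, because $\Sigma$ is open in its affine span and contains $P^\circ$. Any minimum point is balanced.
\end{proof}

Give $R_k$ the norm $\|f\|^2=\int_W|f|^2e^{-k|q|^2}$. Different multidegrees are orthogonal. For $\|f\|=1$, let $\mu_f$ be the image of the probability measure $|f|^2e^{-k|q|^2}$ under $q\mapsto P=(q_iq_i^*)$. The next lemma is an instance of the semiclassical principle of Guillemin and Sternberg \cite{GS}. We give a direct proof, since $M$ may be singular.

\begin{lem}\label{l-limit}
For each $k$, let $f_j$ be an orthonormal basis of $R_k$ with $f_j$ of multidegree $d(j)$. If $\varphi$ is a continuous function on $\fp$ of at most linear growth, then
\[
\lim_{k\to\infty}\frac{\sum_je^{b\cdot d(j)/k}\int\varphi\,d\mu_{f_j}}{\sum_je^{b\cdot d(j)/k}}=\int\varphi\,d\nu_b .
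\]
\end{lem}

\begin{proof}
Let $f\in R_{k,d}$. By homogeneity, $k\tr P_i$ has the Gamma distribution of shape $d_i+m_iN_i$ under $\mu_f$. So, uniformly in $f$,
\begin{equation}\label{e-gamma}
\int(\tr P_i-d_i/k)^2\,d\mu_f=O(1/k).
\end{equation}
Together with \eqref{e-bounded}, this shows that the $\mu_f$ have bounded second moments and that their mass outside a fixed compact set tends to zero. It also allows us to replace $e^{b\cdot d(j)/k}$ by $e^{\sum b_i\tr P_i}$ when we integrate a compactly supported function. It is therefore enough to prove that suitable multiples of $\sum_j\mu_{f_j}$ converge to $\nu_0$ on smooth compactly supported functions.

The reproducing kernel of the Gaussian norm on all polynomials is a multiple of $e^{k\la q,q'\ra}$. Projecting it to $R_k$ gives
\[
\sum_j|f_j(q)|^2=\mathrm{const}\cdot\int_K\chi(u)^{-k}e^{k\tr(uP)}\,du,
\qquad \tr(uP)=\sum_i\tr(u_iP_i).
\]
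The image of Lebesgue measure under $q\mapsto P$ is a multiple of the Wishart measure $\prod(\det P_i)^{\ell_i}dP$ on the positive cone of $\fp$. For $\varphi\in C_c^\infty(\fp)$, let $a(P)$ be $\varphi(P)\prod(\det P_i)^{\ell_i}$ on that cone and $0$ elsewhere. By \eqref{e-ell}, $a\in C_c^{e+1}(\fp)$. Up to a factor independent of $\varphi$, the sum $\sum_j\int\varphi\,d\mu_{f_j}$ equals
\[
I_k=\int_K\chi(u)^{-k}\int_\fp a(P)\,e^{k\tr((u-1)P)}\,dP\,du .
\]

The exponential has modulus at most $1$ on the support of $a$. For each $u$ there is a unit vector $B\in\fp$ with $|\tr((u-1)B)|\ge\frac12\|u-1\|$. Integrating by parts $e+1$ times in the direction $B$, we bound the inner integral by $C(1+k\|u-1\|)^{-e-1}$. The group $K$ has dimension $e$. Substituting $u=\exp(\sqrt{-1}\eta/k)$ near the identity and using dominated convergence, we obtain
\[
k^eI_k\longrightarrow\mathrm{const}\cdot\int_{\fh}\int_\fp a(P)\,e^{\sqrt{-1}\la\eta,P-P^\circ\ra}\,dP\,d\eta .
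\]
By Fourier inversion, the right side is a fixed positive multiple of $\int\varphi\,d\nu_0$.
\end{proof}

\section{Lifting an invariant divisor}\label{s-step1}

In this section we prove Theorem \ref{t-step1}. Describing an invariant valuation by a point of the open orbit over a valued field goes back to Luna and Vust \cite{LV}. We choose orthonormal bases and identify $V_i$ with $\C^{N_i}$.

\subsection{Choice of the lift}

Let $L_i$ be the irreducible representation of $\GL(V_i)$ with highest weight $(N_i-1,N_i-3,\dots,1-N_i)$, and let $L=\bigotimes L_i$. The scalars in each factor act trivially on $L$, so $\prod\GL(V_i)$ acts through $\mathrm{SL}(L)$. The largest and smallest eigenvalues of $\eta\in\fp$ on $L$ are $\rho(\eta)$ and $-\rho(\eta)$.

Let $\mathbb S_i$ be the Schur functor of the partition $(2N_i-2,2N_i-4,\dots,0)$. Then $\mathbb S_iV_i$ is the twist of $L_i$ by a character. Put $U=\Hom(\bigotimes\mathbb S_i\C^{m_i},L)$. For $q\in W^\circ$, the surjective linear map $x(q)=\bigotimes\mathbb S_i(q_i)$ defines a point of $\mathbb P(U)$, which depends $H$-equivariantly on $q$. This point is $H$-semistable, since the maximal minors of an element of $U$ are $H$-invariant.

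After a finite extension $F$ of $\C(M)$, the generic point of $M$ lifts to a point $q\in W^\circ(F)$. Extend $\ord_E$ to a valuation $v$ of $F$, with valuation ring $\cO$. We now apply semistable reduction in GIT \cite[Lemma 5.3]{Mum}: after a finite extension, a semistable point over a discretely valued field has a translate with semistable reduction. Thus, after enlarging $F$ and translating $q$ by an element of $H(F)$, we may assume that
\begin{equation}\label{e-ss}
\text{the reduction $[\bar x]$ of $[x(q)]$ is $H$-semistable.}
\end{equation}

Write $t^a$ for the power of a uniformizer which has valuation $a$. By the theory of elementary divisors,
\begin{equation}\label{e-smith}
q_i=u_i\,t^{\zeta_i}\,r_i,\qquad t^{\zeta_i}=\operatorname{diag}(t^{\zeta_{i1}},\dots,t^{\zeta_{iN_i}}),\qquad\zeta_{i1}\ge\dots\ge\zeta_{iN_i},
\end{equation}
where $u_i\in\GL_{N_i}(\cO)$ and $r_i\colon\cO^{m_i}\to\cO^{N_i}$ is surjective. We view $\zeta$ as a diagonal element of $\fp$. Let $L_{\min}\subset L$ be its eigenspace with eigenvalue $-\rho(\zeta)$. Applying the Schur functors to \eqref{e-smith} and reducing, we find that the image of $\bar x$ is $\bar uL_{\min}$.

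\subsection{The log discrepancy}

The map $h\mapsto hq$ makes $F(H)$ a finite extension of $\C(W)$. Let $w$ be the Gauss extension of $v$ to $F(H)$, that is, the valuation of the special fiber of $H\times\operatorname{Spec}\cO$. Its restriction to $\C(W)$ is divisorial. For $f\in R_k$ we have $w(f)=v(f(q))$, and \eqref{e-forms} gives
\[
A_{dq}(w)-\frac{w(f)}k=A_M(E)-\frac{\ord_E(f)}k .
\]
We define $c=A_{dq}(w)-A_M(E)$, so that
\begin{equation}\label{e-shift}
w(f)=\ord_E(f)+kc .
\end{equation}

The following estimate matches the codimension formula for orbits of arcs of matrices in \cite{Doc}.

\begin{lem}\label{l-disc}
$A_{dq}(w)\ge\la\zeta,P^\circ\ra-\rho(\zeta)$.
\end{lem}

\begin{proof}
The generic point $h$ of $H$ is integral for $w$, and so is its inverse. Hence the $i$-th coordinate matrix $h_iq_i$ of $W$ has elementary divisors $\zeta_i$ with respect to $w$. Perform Gaussian elimination on this matrix, always choosing a pivot of least valuation. We obtain pivots $p_{i1},\dots,p_{iN_i}$ with $w(p_{ij})=\zeta_{i,N_i+1-j}$, together with row and column multipliers $z_\alpha$ with $w(z_\alpha)\ge0$.

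The pivots and the multipliers are birational coordinates on $W$. The $j$-th step introduces $N_i-j$ row multipliers and $m_i-j$ column multipliers, so
\[
dq=\mathrm{const}\cdot\prod_{i,j}p_{ij}^{\,m_i+N_i+1-2j}\prod_\alpha z_\alpha\cdot\bigwedge d\log p_{ij}\wedge\bigwedge d\log z_\alpha .
\]
Therefore
\[
A_{dq}(w)\ge\sum_{i,j}(m_i+N_i+1-2j)\,\zeta_{i,N_i+1-j}=\sum_{i,l}\big(m_i-(N_i+1-2l)\big)\zeta_{il}.\qedhere
\]
\end{proof}

\subsection{Comparison with a monomial valuation}

Let $y=(y_i)$ be a tuple of matrices of variables, and give the $j$-th row of $y_i$ the weight $\zeta_{ij}$. For $g\in\prod\GL_{N_i}$ over any extension of $\C$, let $v_g(f)$ be the least weight of a monomial of $f(gy)$.

\begin{lem}\label{l-compare}
For $0\ne f\in R_{k,d}$ we have $\sum d_i\zeta_{iN_i}\le w(f)\le v_{\bar u}(f)$.
\end{lem}

\begin{proof}
The entries of $q_i$ have valuation at least $\zeta_{iN_i}$, which gives the first inequality.

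Since $E$ is $G$-invariant, \eqref{e-shift} shows that $v(f(qg))=w(f)$ for every $g\in G(\C)$. The coefficients of the polynomial $g\mapsto f(qg)$ are $\C$-linear combinations of these values, so they have valuation at least $w(f)$. Choose right inverses $r_i'$ of the $r_i$ over $\cO$, and substitute $g_i=r_i'y_i$. It follows that every coefficient of $f(ut^\zeta y)$ has valuation at least $w(f)$. Hence, if a monomial has weight less than $w(f)$, its coefficient in $f(uy)$ has positive valuation. Such a monomial does not occur in $f(\bar uy)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-step1}]
Let $\Pi\subset\prod\GL_{N_i}$ be the parabolic subgroup whose Lie algebra is the sum of the nonpositive eigenspaces of $\operatorname{ad}\zeta$. It preserves $L_{\min}$ and the weight filtration of $\C[y]$. So $gL_{\min}$ and $v_g$ depend only on the coset $g\Pi$. Let $Z$ be the set of complex points $(g\Pi,[x])$, with $[x]\in\mathbb P(U)$, such that
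\[
\operatorname{im}x\subset gL_{\min},\qquad w(f)\le v_g(f)\ \text{ for all }k,\ d\text{ and }0\ne f\in R_{k,d}.
\]
These conditions are closed. They are also $H$-invariant, because each $f$ is a semi-invariant.

The pair $(\bar u\Pi,[\bar x])$ satisfies the same conditions over the residue field of $\cO$, which is finitely generated over $\C$. Specializing it at a general closed point of a model and using \eqref{e-ss}, we find a point of $Z$ whose second component is semistable. The image of $Z$ in $\mathbb P(U)$ is closed and $H$-invariant, since the flag variety is projective.

Give $U$ a Hermitian product invariant under $\prod\mathrm U(N_i)$. By the Kempf--Ness theorem \cite{KN}, the closure of a semistable orbit contains a zero of the moment map. So there is a point $(g\Pi,[x_0])\in Z$ with $|x_0|=1$ and $\la\eta x_0,x_0\ra=0$ for all $\eta\in\fh$. We may take $g$ to be unitary.

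Put $\xi=g\zeta g^{-1}$, so that $v_\xi=v_g$. Properties (1) and (2) follow from \eqref{e-shift}, Lemmas \ref{l-disc} and \ref{l-compare}, and the definition of $Z$. Define $D\in\fp$ by
\[
\la\eta,D\ra=\la\eta x_0,x_0\ra\qquad(\eta\in\fp).
\]
Then $D\perp\fh$. Each $D_i$ is traceless because scalars act trivially on $L$. The inequality $|\la\eta,D\ra|\le\rho(\eta)\le\varrho\|\eta\|$ gives $\|D\|\le\varrho$. Finally $\xi x_0=-\rho(\xi)x_0$, since $\operatorname{im}x_0\subset gL_{\min}$. This proves (3).
\end{proof}

\section{The expected order of a semi-invariant}\label{s-step2}

\begin{proof}[Proof of Theorem \ref{t-step2}]
Write $\xi^u=u\xi u^{-1}$ for $u\in K$. Fix $\tau>0$ and a finite set $\Gamma\subset K$. Below, $C$ denotes constants independent of $k$ and $f$.

Let $f\in R_k$ have norm $1$, and put $\lambda=v_\xi(f)$. Monomials in unitary coordinates are orthogonal, so $\|f\circ e^{-\tau\xi}\|\le e^{-\tau\lambda}$. Since $f$ is a semi-invariant and $|\chi|=1$ on $K$, the same bound holds with $\xi^u$ in place of $\xi$. The change of variables $q\mapsto e^{\tau\xi^u}q$ has a Jacobian independent of $k$. It turns this bound into
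\[
\int\exp\big(-k\la e^{2\tau\xi^u}-1,P\ra\big)\,d\mu_f\le Ce^{-2\tau\lambda}.
\]
Put
\[
\varphi(P)=\min_{u\in\Gamma}\frac{\la e^{2\tau\xi^u}-1,P\ra}{2\tau}.
\]
Summing over $\Gamma$ gives $\int e^{-2\tau k\varphi}\,d\mu_f\le Ce^{-2\tau\lambda}$. By Jensen's inequality,
\[
\frac{v_\xi(f)}k\le\int\varphi\,d\mu_f+\frac Ck .
\]
Apply this to orthonormal bases of the $R_{k,d}$ which are compatible with $v_\xi$. Lemma \ref{l-limit} gives $S_b(v_\xi)\le\int\varphi\,d\nu_b$. Now let $\tau\to0$ and let $\Gamma$ become dense in $K$. As $\Sigma$ is bounded, we obtain
\begin{equation}\label{e-min}
S_b(v_\xi)\le\int\min_{u\in K}\la\xi^u,P\ra\,d\nu_b .
\end{equation}

The scalar part $\xi-\xi^0$ is fixed by $K$. Since $b$ is balanced, it contributes $\la\xi-\xi^0,P^\circ\ra=\la\xi,P^\circ\ra$ to \eqref{e-min}. By Schur's lemma, the function $u\mapsto\la(\xi^0)^u,P\ra$ has mean zero for the Haar probability measure. Therefore
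\[
\min_{u\in K}\la(\xi^0)^u,P\ra\le-\frac12\int_K|\la(\xi^0)^u,P\ra|\,du .
\]
We conclude by integrating in $P$ and using the $K$-invariance of $\nu_b$.
\end{proof}

\section{Spread of the limit measure}\label{s-step3}

In this section $b$ is balanced, and $\mathbb E$ denotes integration against $\nu_b$. The density of $\nu_b$ is $e^{-\Phi}$, where
\[
\Phi(P)=-\sum\ell_i\log\det P_i-\sum b_i\tr P_i+\mathrm{const}.
\]
The exponents $\ell_i$ are at least $15$, so the integrations by parts below have no boundary terms. Put
\[
Q_i=P_i/m_i,\qquad\Theta_i=\tr(Q_i+Q_i^{-1}-2)\ge0,\qquad\Theta=\sum\Theta_i,\qquad\psi=\frac4{4+\Theta}.
\]
The function $\psi\le1$ serves as a cutoff near the boundary of $\Sigma$.

\begin{lem}\label{l-cutoff}
We have $\mathbb E\,\psi\ge\frac{60}{61}$. If $N_i\ge2$, then $\mathbb E[\psi\,Q_i^{-2}]$ is a scalar operator less than $2$.
\end{lem}

\begin{proof}
The vector field $P-P^\circ$ is tangent to $\Sigma$ and has divergence $\dim\Sigma$. The derivative of $\Phi$ along it is $\sum\ell_i\tr(Q_i^{-1}-1)$ plus a linear function of $P-P^\circ$. We integrate by parts and use $\mathbb E\,P=P^\circ$ to get
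\[
\sum\ell_i\,\mathbb E\,\Theta_i=\dim\Sigma\le\sum N_i^2 .
\]
By \eqref{e-ell}, $\mathbb E\,\Theta\le\frac1{15}$. The first assertion follows from Jensen's inequality.

Let $a$ be an eigenvalue of $Q_i^{-1}$, and put $\theta=a+a^{-1}-2\le\Theta$. Then $a\le\theta+2$ and $(a-1)^2=a\theta$. Hence
\[
a^2\le\tfrac32+3(a-1)^2\le\tfrac32+3\theta(\theta+2),
\qquad\text{so}\qquad
\psi a^2\le\tfrac32+12\theta .
\]
By $K$-invariance and Schur's lemma, $\mathbb E[\psi\,Q_i^{-2}]$ is a scalar. Taking the trace shows that this scalar is at most $\frac32+\frac{12}{15N_i}<2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-step3}]
We may assume that $\delta=|\la\xi,D\ra|$ is nonzero. The vector $D$ is tangent to $\Sigma$. Let $\partial$ denote differentiation along it, and put $\Psi=\Phi-\log\psi$.

We first bound the Fisher information
\[
I=\int_\Sigma(\partial\Psi)^2e^{-\Psi}=\int_\Sigma(\partial^2\Psi)\,e^{-\Psi}.
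\]
With $B_i=Q_i^{-1/2}D_iQ_i^{-1/2}$, we have
\[
\partial^2\Phi=\sum\frac{\ell_i}{m_i^2}\tr B_i^2,
\qquad
\partial^2\Theta=\sum\frac2{m_i^2}\tr(Q_i^{-1}B_i^2)\le(\Theta+2)\sum\frac2{m_i^2}\tr B_i^2 .
\]
Moreover $\partial^2\log(4+\Theta)\le\partial^2\Theta/(4+\Theta)$, and $\tr B_i^2\le\tr(D_i^2Q_i^{-2})$. If $D_i\ne0$, then $N_i\ge2$ and so $\ell_i+2\le m_i$. Therefore
\[
\partial^2\Psi\le\sum\frac{\ell_i+2}{m_i^2}\tr B_i^2\le\frac1m\sum\tr(D_i^2Q_i^{-2}).
\]
By Lemma \ref{l-cutoff}, $I\le2\|D\|^2/m$.

Let $p$ be the density of the image of $\psi\nu_b$ under $P\mapsto\la\xi^0,P\ra$. It is compactly supported and has mass $\kappa=\mathbb E\,\psi$. The derivative of $\la\xi^0,P\ra$ along $D$ has absolute value $\delta$, because the $D_i$ are traceless. By the Cauchy--Schwarz inequality,
\[
2\sup p\le\int_\R|p'|\le\frac1\delta\int_\Sigma|\partial\Psi|\,e^{-\Psi}\le\frac{\sqrt{\kappa I}}\delta .
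\]
Among densities of mass $\kappa$ bounded by $\sup p$, the first absolute moment is least for the constant density on an interval centered at $0$. Hence
\[
\mathbb E\,|\la\xi^0,P\ra|\ge\int_\R|a|\,p(a)\,da\ge\frac{\kappa^2}{4\sup p}
\ge\frac{\kappa^{3/2}\,\delta}{2\sqrt I}
\ge\frac{(60/61)^{3/2}}{2\sqrt2}\cdot\frac{\sqrt m\,\delta}{\|D\|}.
\]
The numerical factor is larger than $\frac13$.
\end{proof}

\section{Proof of Theorem \ref{t-main}}\label{s-proof}

\begin{proof}
By Lemma \ref{l-fano}, $M$ is klt Fano. Given $E$, take $c$, $\xi$ and $D$ as in Theorem \ref{t-step1}. Then
\begin{align*}
\beta_b(E)&\ge A_M(E)+c-S_b(v_\xi)&&\text{(by Theorem \ref{t-step1}(1))}\\
&\ge\la\xi,P^\circ\ra-\rho(\xi)-S_b(v_\xi)&&\text{(by Theorem \ref{t-step1}(2))}\\
&\ge\tfrac12\textstyle\int|\la\xi^0,P\ra|\,d\nu_b-\rho(\xi)&&\text{(by Theorem \ref{t-step2}).}
\end{align*}
We claim that $\beta_b(E)\ge\rho(\xi)/7$. This is clear if $\rho(\xi)=0$. Otherwise $D\ne0$, and thickness gives $\sqrt m\ge4\sqrt3\,\varrho$. By Theorem \ref{t-step3} and Theorem \ref{t-step1}(3),
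\[
\beta_b(E)\ge\Big(\frac{\sqrt m}{6\varrho}-1\Big)\rho(\xi)\ge\Big(\frac2{\sqrt3}-1\Big)\rho(\xi)\ge\frac{\rho(\xi)}7 .
\]

By \eqref{e-bounded}, there is a constant $C_0$, depending only on $W$, such that $\sum d_i\le C_0k$ whenever $R_{k,d}\ne0$. For $0\ne f\in R_{k,d}$, Theorem \ref{t-step1}(1) gives
\[
0\le\ord_E(f)+kc-\sum d_i\xi_{iN_i}\le\sum d_i(\xi_{i1}-\xi_{iN_i})\le C_0k\,\rho(\xi).
\]
So $\osc_T(E)\le C_0\,\rho(\xi)$, and we can take $\gamma=1/(7C_0)$.
\end{proof}

\part{Application to Canonical Metrics}

\section{Introduction: solitons on Fano quotients}

A K\"ahler--Ricci soliton on a Fano manifold is a K\"ahler metric $\omega$ with $\operatorname{Ric}(\omega)-\omega=L_X\omega$ for a holomorphic vector field $X$. It is K\"ahler--Einstein when $X=0$. On a klt Fano variety we understand the equation in the usual weak sense, as in \cite{HL}.

Wang and Zhu \cite{WZ} proved that every toric Fano manifold has a soliton, which is K\"ahler--Einstein exactly when the Futaki invariant vanishes. Berman and Berndtsson \cite{BB} extended this to singular toric varieties. Further classes were reached through the equivariant criterion of Datar and Sz\'ekelyhidi \cite{DS}: Ilten and S\"u\ss\ \cite{IS} treated torus actions of complexity one, and Delcroix \cite{Del} treated spherical varieties. These works describe the equivariant degenerations combinatorially. The sum of the positive roots, which appears as $\rho(\xi)$ in Part I, also governs Delcroix's criterion.

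For non-abelian quotients, Futaki \cite{Fut} computed the Ricci form of the reduced metric, which is usually not Einstein. Franzen, Reineke and Sabatini \cite{FRS} showed that large classes of quiver moduli are Fano. We know of no published general existence theorem for canonical metrics on these varieties. The parallel question for moduli of vector bundles on a curve is on the problem list of Xu and Zhuang \cite{XZ}.

Theorem \ref{t-main} gives the following answer for thick representations.

\begin{thm}\label{t-soliton}
Assume that $W$ is thick. Then its anticanonical quotient $M$ admits a K\"ahler--Ricci soliton. Moreover, the following are equivalent.
\begin{enumerate}
\item $M$ admits a K\"ahler--Einstein metric.
\item $M$ is K-polystable.
\item The Futaki invariant of $M$ vanishes on $\operatorname{Lie}T$.
\item The barycenter of $\Sigma$ for the density $\prod(\det P_i)^{m_i-N_i}$ is $P^\circ$.
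\end{enumerate}
These conditions hold whenever $H$ contains the center of $\prod\GL(V_i)$.
\end{thm}

\begin{cor}\label{c-semisimple}
Let $V$ be an irreducible representation of a connected semisimple group $H_0$. If $m\ge16(\dim V)^3$, then $\mathbb P(V^{\oplus m})/\!\!/H_0$ is a K\"ahler--Einstein Fano variety.
\end{cor}

\begin{cor}[Quiver moduli]\label{c-quiver}
Consider an acyclic quiver with $m_{xy}$ arrows from $x$ to $y$, and a dimension vector $(n_x)$ with positive entries. Assume that every nonzero $m_{xy}$ is at least
\[
16\sum_{(x',y'):\,m_{x'y'}>0}(n_{x'}n_{y'})^3 .
\]
Then the moduli space of semistable representations for the canonical stability admits a K\"ahler--Ricci soliton. It is K\"ahler--Einstein if the graph obtained by merging parallel arrows is a tree. In particular, the Kronecker moduli space with $m$ arrows and dimension vector $(n_1,n_2)$ is K\"ahler--Einstein for $m\ge16(n_1n_2)^3$.
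\end{cor}

No coprimality is assumed in Corollary \ref{c-quiver}, so the moduli spaces may be singular.

\section{Proof of Theorem \ref{t-soliton}}

\subsection{The equivariant criterion}

We use the following theorem of Han and Li \cite{HL}. In the K\"ahler--Einstein case it is due to Li \cite{Li22}. The reduction to special test configurations in these papers uses the minimal model program as in Li and Xu \cite{LX}.

\begin{thm}[Han--Li]\label{t-HL}
Let $M$ be a klt Fano variety. Let $\mathbb G\subset\operatorname{Aut}(M)$ be a connected reductive group with connected center $\mathbb T$. Let $g$ be the exponential of a linear function on the moment polytope of $\mathbb T$, and assume that the $g$-weighted Futaki invariant vanishes on $\operatorname{Lie}\mathbb T$. Suppose that there is $\gamma>0$ such that
\[
\mathbf D^{\rm NA}_g\ge\gamma\,\mathbf J^{\rm NA}_{\mathbb T}
\]
for all $\mathbb G$-equivariant special test configurations of $M$. Then $M$ admits a K\"ahler--Ricci soliton with weight $g$, which is K\"ahler--Einstein if $g$ is constant.
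\end{thm}

We recall the meaning of the two invariants. A nontrivial special test configuration is given by a multiple $a\ord_E$ of a divisorial valuation, and $E$ is $\mathbb G$-invariant if the configuration is equivariant. Its weighted Ding invariant $\mathbf D^{\rm NA}_g$ is $a$ times the difference between $A_M(E)$ and the $g$-weighted expected order of vanishing along $E$. The norm $\mathbf J^{\rm NA}$ of a filtration is the maximum minus the mean of its normalized jumping numbers. The reduced norm $\mathbf J^{\rm NA}_{\mathbb T}$ is the infimum of $\mathbf J^{\rm NA}$ over all twists of the filtration by real cocharacters of $\mathbb T$.

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{t-soliton}]
Let $\mathbb G$ and $\mathbb T$ be the images of $G$ and $T$ in $\operatorname{Aut}(M)$. By \eqref{e-forms}, the weight of $\sigma_f$ for the canonical action of $T$ on $-kK_M$ is $(d_i-km_iN_i)_i$ when $f\in R_{k,d}$. Lemma \ref{l-limit} and \eqref{e-gamma} then identify the Duistermaat--Heckman measure of $T$ with the image of $\nu_0$ under
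\[
P\longmapsto(\tr P_i-m_iN_i)_i .
\]
The weighted Futaki invariant on $\operatorname{Lie}T$ is, up to a nonzero factor, the weighted barycenter of this measure. By Lemma \ref{l-balanced}, it vanishes for the weight $g(y)=e^{b\cdot y}$ exactly when $b$ is balanced. Taking $b=0$ shows that (3) and (4) are equivalent.

Now let $b$ be balanced. For an equivariant special test configuration given by $a\ord_E$, we have
\[
\mathbf D^{\rm NA}_g=a\,\beta_b(E),\qquad\mathbf J^{\rm NA}_{\mathbb T}\le a\,\osc_T(E).
\]
So Theorem \ref{t-main} verifies the hypothesis of Theorem \ref{t-HL}, and $M$ admits a soliton.

If (4) holds, we may take $b=0$, and (1) follows. The implication (1)$\Rightarrow$(2) is Berman's theorem \cite{Ber}. The implication (2)$\Rightarrow$(3) follows by considering product test configurations. Finally, if $H$ contains the center of $\prod\GL(V_i)$, then $\tr P_i=m_iN_i$ on all of $\Sigma$, so (4) holds by Lemma \ref{l-balanced}.
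\end{proof}

\begin{proof}[Proof of Corollary \ref{c-semisimple}]
Let $H\subset\GL(V)$ be generated by the image of $H_0$ and the scalars. The anticanonical quotient of $V^{\oplus m}$ by $H$ is $\mathbb P(V^{\oplus m})/\!\!/H_0$, and the last assertion of Theorem \ref{t-soliton} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-quiver}]
For each pair with $m_{xy}>0$, put $V_{xy}=\Hom(\C^{n_x},\C^{n_y})$. Let $H$ be the image of $\prod\GL_{n_x}$ in $\prod\GL(V_{xy})$. Each $V_{xy}$ is irreducible, and $\C[W]^H=\C$ because the quiver has no oriented cycles. By King's construction \cite{King}, the moduli space is the GIT quotient of $W$ for the character given by the stability. The canonical stability corresponds to $\det W$. So Theorem \ref{t-soliton} applies.

A tuple of scalars $(t_x)$ acts on $V_{xy}$ by $t_y/t_x$. On a tree these ratios can be prescribed independently, so $H$ contains the center of $\prod\GL(V_{xy})$.
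\end{proof}

\begin{rem}
We do not claim that the thickness bound is optimal. For a torus, the results of \cite{WZ,BB} need no such bound. The exponent $3$ comes from Lemma \ref{l-disc}, which subtracts the contribution of all positive roots of $\prod\GL(V_i)$, while Theorem \ref{t-step2} uses only the conjugates of $\xi$ under $K$. We do not know whether Theorem \ref{t-soliton} holds for every Fano quotient with $m_i\ge N_i$ for all $i$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Ber} R. Berman, K-polystability of $\Q$-Fano varieties admitting K\"ahler--Einstein metrics, Invent. Math. 203 (2016).
\bibitem{BB} R. Berman and B. Berndtsson, Real Monge--Amp\`ere equations and K\"ahler--Ricci solitons on toric log Fano varieties, Ann. Fac. Sci. Toulouse Math. 22 (2013).
\bibitem{Bou} J.-F. Boutot, Singularit\'es rationnelles et quotients par les groupes r\'eductifs, Invent. Math. 88 (1987).
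\bibitem{DS} V. Datar and G. Sz\'ekelyhidi, K\"ahler--Einstein metrics along the smooth continuity method, Geom. Funct. Anal. 26 (2016).
\bibitem{Del} T. Delcroix, K-stability of Fano spherical varieties, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).
\bibitem{Doc} R. Docampo, Arcs on determinantal varieties, Trans. Amer. Math. Soc. 365 (2013).
\bibitem{FRS} H. Franzen, M. Reineke and S. Sabatini, Fano quiver moduli, Canad. Math. Bull. 64 (2021).
\bibitem{Fuj} K. Fujita, A valuative criterion for uniform K-stability of $\Q$-Fano varieties, J. Reine Angew. Math. 751 (2019).
\bibitem{Fut} A. Futaki, The Ricci curvature of symplectic quotients of Fano manifolds, Tohoku Math. J. 39 (1987).
\bibitem{GS} V. Guillemin and S. Sternberg, Geometric quantization and multiplicities of group representations, Invent. Math. 67 (1982).
\bibitem{HL} J. Han and C. Li, On the Yau--Tian--Donaldson conjecture for generalized K\"ahler--Ricci soliton equations, Comm. Pure Appl. Math. 76 (2023).
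\bibitem{IS} N. Ilten and H. S\"u\ss, K-stability for Fano manifolds with torus action of complexity 1, Duke Math. J. 166 (2017).
\bibitem{KN} G. Kempf and L. Ness, The length of vectors in representation spaces, Lecture Notes in Math. 732, Springer, 1979.
\bibitem{King} A. King, Moduli of representations of finite-dimensional algebras, Quart. J. Math. 45 (1994).
\bibitem{Li17} C. Li, K-semistability is equivariant volume minimization, Duke Math. J. 166 (2017).
\bibitem{Li22} C. Li, G-uniform stability and K\"ahler--Einstein metrics on Fano varieties, Invent. Math. 227 (2022).
\bibitem{LX} C. Li and C. Xu, Special test configuration and K-stability of Fano varieties, Ann. of Math. 180 (2014).
\bibitem{LV} D. Luna and T. Vust, Plongements d'espaces homog\`enes, Comment. Math. Helv. 58 (1983).
\bibitem{Mum} D. Mumford, Stability of projective varieties, Enseign. Math. 23 (1977).
\bibitem{WZ} X.-J. Wang and X. Zhu, K\"ahler--Ricci solitons on toric manifolds with positive first Chern class, Adv. Math. 188 (2004).
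\bibitem{XZ} C. Xu and Z. Zhuang, Open problems in K-stability of Fano varieties, arXiv:2601.15576.
\end{thebibliography}

\end{document}
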